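\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\Adv}{\mathrm{Adv}}
\newcommand{\load}{\mathsf{load}}
\newcommand{\step}{\mathsf{step}}
\newcommand{\head}[1]{\vspace{3mm}\noindent{\bf #1}\par\nopagebreak\vspace{2mm}}
\begin{document}

\title{\bf Provable Randomness and Nearly Maximal Encryption Speed of a Homogeneous CA-Based Stream Cipher}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the cellular automaton (CA)-based stream cipher in its original form: a ring of $N$ two-state cells obeys one local rule, the key is a uniformly random initial configuration, and the keystream consists of the values of fixed cells at every time step. We show that some rule generates a keystream which passes all polynomial-size tests if and only if one-way functions exist. One such rule delivers $\Theta(N^{1-\beta})$ secure bits per clock for every $0<\beta\le1$. Under a subexponential hardness assumption it delivers $N/(\log N)^{O(1)}$ bits per clock, whereas no rule can deliver $\Omega(N/\log N)$. Without any assumption, we obtain a rule which passes all parity tests at the same speed. We also show that the two 40-bit generators of Kim and Umeno can be distinguished from random within 78 clocks.
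\end{abstract}

\section{Introduction}

A stream cipher for hardware should have short wires and identical units, and should produce many bits per clock. Cellular automata have been studied for forty years with this aim. A homogeneous one-dimensional CA of radius $\rho$ is a ring of cells $S_i\in\{0,1\}$, $i\in\mathbb Z_N$, updated by
\begin{equation}
S_i^{t+1}=F(S_{i-\rho}^t,\dots,S_{i+\rho}^t),
\label{eq:ca}
\end{equation}
where the rule $F$ does not depend on $i$, $t$ or $N$. Wolfram proposed to use the initial configuration as the key and the successive values of one cell as the keystream~\cite{wolfram}. He chose rule 30 (ECA30),
\begin{equation}
S_i^{t+1}=S_{i-1}^t\oplus(S_i^t\vee S_{i+1}^t).
\label{eq:30}
\end{equation}
Meier and Staffelbach found that its effective key size is far below $N$~\cite{ms}. Ciphers built from additive rules were broken through their affine structure~\cite{bmp}.

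Kim and Umeno~\cite{ku} used ECA30 and its second iterate, CA5-535945230, with a rotation shift of 11 cells. They sampled 40 of $N=1000$ cells per clock, reported NIST test results comparable to those of AES, and gave a 3~Gbps FPGA design. They left the security of this approach open. Later work selected larger rules by Boolean-function criteria and statistical tests~\cite{lm,fimy}, or combined several CAs with a mixing function~\cite{nocas,carpenter}. Mariot's survey~\cite{mariot} explains why such evidence does not establish security.

Two works on provable hardness are closest to ours. Applebaum, Ishai and Kushilevitz~\cite{aik} showed that a single step of a CA can compute a one-way function or a pseudorandom generator. Their automata live on a grid, different cells have different rules, and they use specific assumptions such as the hardness of decoding random linear codes. Spencer~\cite{spencer} introduced an extended CA model whose inversion is NP-hard, which is a worst-case guarantee. To our knowledge, no rule of the form (\ref{eq:ca}) has been proved secure under a standard assumption, even at one bit per clock.

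The universality of CAs does not settle this question. A generator can be programmed into a designed initial configuration, but here the configuration is random, and no cell knows its position or $N$. Moreover, any cell may be sampled, at every step from $t=0$ on, and so the computation must be invisible in the very cells which perform it. Computations can be made to emerge from random configurations~\cite{gacs,bds,hs}, but those constructions do not keep them secret.

In this paper, we construct a secure rule from any one-way function, and show that its speed is optimal up to a polylogarithmic factor under a stronger assumption. We use several known tools: non-overlapping codes~\cite{gilbert}, the simulation of Turing machines by CAs~\cite{smith}, the usual drifting simulation of a two-way array by a one-way array, and counter mode. Section 2 states the results, Section 3 gives the rule, and Section 4 proves its security.

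\section{Randomness Evaluation}

\subsection{On the class of tests}

We call the sampled cells \emph{taps}. A set of taps has \emph{spacing} $d$ if cyclically consecutive taps are at least $d$ apart. A single tap has spacing $N$, and spacing $d$ allows $\lfloor N/d\rfloor$ bits per clock. The \emph{keystream} of $T$ steps consists of the bits $S_p^t$ for all taps $p$ and $0\le t<T$. The key $S^0$ is always uniform on $\{0,1\}^N$.

A \emph{test} is a Boolean circuit, which may depend on the rule and the taps. Its \emph{advantage} is the absolute difference between its acceptance probabilities on the keystream and on uniform bits. A rule is \emph{secure at spacing} $d(N)$ if, for every constant $c$, the largest advantage over all tap sets of that spacing, all $T\le N^c$ and all tests of size at most $N^c$ is negligible in $N$. This covers every polynomial-time statistical test, including the linear complexity test.

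A \emph{function family} $f$ is a polynomial-time map $(K,x)\mapsto f_K(x)\in\{0,1\}$ with $K,x\in\{0,1\}^\kappa$. We identify $x$ with an integer modulo $2^\kappa$. Let $\Adv_f(\kappa,\tau)$ be the largest advantage with which an oracle circuit of size $\tau$ distinguishes $f_K$, for uniform $K$, from a random function. The family is \emph{pseudorandom} if this is negligible for all polynomial $\tau$. It is \emph{subexponentially pseudorandom} if $\Adv_f(\kappa,2^{\kappa^\xi})\le2^{-\kappa^\xi}$ for some $0<\xi<1$ and all large $\kappa$.

We use the following known fact, with security against circuits throughout: one-way functions, pseudorandom generators and pseudorandom function families either all exist or all fail to exist~\cite{hill,ggm}.

\subsection{Evaluation results}

\head{Results of ECA30 and CA5-535945230}

The taps of~\cite{ku} are $1,7,14,22,31,41,52,64,77,\dots,932,976$, with successive distances $6,7,\dots,44$. The direction of the rotation is not stated in the text of~\cite{ku}, so we treat both.

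\begin{proposition}\label{prop:ku}
For these taps, $N=1000$ and a rotation of 11 cells in either direction, a counting test on the first 78 clocks has advantage at least $0.93$ against ECA30, and at least $0.45$ against CA5-535945230.
\end{proposition}

\begin{proof}
For $k=1,2$, applying (\ref{eq:30}) $k$ times gives cell $i$ the value $S_{i-k}\oplus G_k(S_{i-k+1},\dots,S_{i+k})$, where
\[
G_1=x_1\vee x_2,\qquad G_2=(1\oplus x_1\oplus x_2)(x_3\vee x_4).
\]
With the rotation we obtain
\begin{equation}
S_p^{t+1}\oplus S_{p'}^t=G_k(S^t_{p'+1},\dots,S^t_{p'+2k}),\qquad p'=p\pm11-k.
\label{eq:bias}
\end{equation}
Both $p$ and $p'$ can be chosen to be taps. For the signs $+$ and $-$, take $(p,p')=(31,41)$ and $(64,52)$ if $k=1$, and $(22,31)$ and $(77,64)$ if $k=2$.

By induction, $S_i^t$ is the XOR of the leading key bit $S^0_{i+(\pm11-k)t}$ and a function of the $2kt$ key bits to its right. For $0\le t\le76$, the arguments of $G_k$ in (\ref{eq:bias}) have distinct leading bits. They depend on an arc of at most $13\cdot76+4<1000$ cells. They thus form a triangular system and are jointly uniform.

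Hence the 77 bits (\ref{eq:bias}) are independent, and equal 1 with probability $\pi=3/4$ for $k=1$ and $\pi=3/8$ for $k=2$. The likelihood-ratio test counts the ones. Its advantage is the total variation distance, which is at least $1-(\sqrt{\pi/2}+\sqrt{(1-\pi)/2})^{77}$ because $\min(x,y)\le\sqrt{xy}$. This gives the stated values.
\end{proof}

\head{Results of arbitrary rules}

A standard guess-and-determine argument, in the spirit of~\cite{ms}, limits the speed of every rule.

\begin{proposition}\label{prop:limit}
Fix a rule of radius $\rho$. For any $k>2\rho$ taps, put $W=\lfloor2\rho N/k\rfloor+1$. A test of size $T\,2^{O(W)}$ has advantage at least $1-2^{W-T}$. In particular, no rule is secure with $\Omega(N/\log N)$ taps.
\end{proposition}

\begin{proof}
The distances from each tap to its $2\rho$-th successor sum to $2\rho N$. So some arc of at most $W$ cells contains $2\rho+1$ taps. Their $(2\rho+1)T$ output bits are determined by the initial values of the arc and by $2\rho$ boundary bits per step. At most $2^{W+2\rho T}$ outputs are therefore possible. The test accepts these outputs. It recognizes them by updating, at each step, the set of configurations of the arc which are consistent with the output so far.
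\end{proof}

\head{Results of the proposed rule}

\begin{theorem}\label{thm:main}
For every function family $f$ there are a two-state rule $F$ of the form (\ref{eq:ca}) and constants $\varepsilon,C>0$ with the following property. For all $N\ge d\ge C$ there is a power of two $\kappa\in[d^\varepsilon,d]$ such that, for every tap set of spacing $d$ and every $T\le2^\kappa$, every test of size $\tau$ has advantage at most
\begin{equation}
N\cdot\Adv_f(\kappa,\tau+CNT^2)+2Ne^{-\kappa}.
\label{eq:main}
\end{equation}
\end{theorem}

The rule does not depend on $N$, $d$ or the taps. No output is discarded or filtered.

\begin{corollary}\label{cor}
The following are equivalent.
\begin{enumerate}
\item[(i)] One-way functions exist.
\item[(ii)] Some rule is secure at spacing $\lceil N^\beta\rceil$ for all $0<\beta\le1$.
\item[(iii)] Some rule is secure with a single tap.
\end{enumerate}
If a subexponentially pseudorandom family exists, then some rule is secure at spacing $(\log N)^{O(1)}$.
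\end{corollary}

\begin{proof}
Under (i), take a pseudorandom $f$. Since $N^{\beta\varepsilon}\le\kappa\le N$, the bound (\ref{eq:main}) is negligible for polynomial $T$ and $\tau$. This gives (ii), which contains (iii). Under (iii), the first $N+1$ keystream bits form a pseudorandom generator, which gives (i). For the last claim take $d=\lceil(\log_2N)^{2/(\varepsilon\xi)}\rceil$, so that $\kappa^\xi\ge(\log_2N)^2$.
\end{proof}

A bias such as (\ref{eq:bias}) can be excluded without any assumption.

\begin{theorem}\label{thm:bias}
There is a rule such that, with $\varepsilon,C,N,d,\kappa$ and the taps as in Theorem~\ref{thm:main}, and with $T\le2^{\kappa/4}$, the XOR of any nonempty set of keystream bits equals 1 with probability within $2^{-\kappa/4}+2Ne^{-\kappa}$ of $1/2$.
\end{theorem}

\section{Implementation of the Rule}

The rule has two layers. In an \emph{inner CA} with many states, a random configuration contains fixed stations and moving carriers of many lengths. A carrier interacts only with stations of its own length. Machines of many sizes can therefore run in the same region without disturbing each other, and some of them happen to compute $f$ in counter mode. The \emph{two-state rule} stores the inner CA in the differences between adjacent bits. The remaining freedom holds a rotating mask, to which the machines add their outputs. A tap sees only masked values.

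\subsection{Inner CA}

\head{Simulation of $f$}

Simulating a one-tape Turing machine~\cite{smith} gives a finite alphabet $\Gamma$, a three-neighbor rule $\Phi$ on $\Gamma$, and an integer $C_0\ge2$ as follows. The alphabet contains a blank $\sqcup$ with $\Phi(\sqcup,\sqcup,\sqcup)=\sqcup$, the input symbols $\{0,1\}^3$, and two answer symbols $\langle0\rangle,\langle1\rangle$.

\begin{quote}
($*$) Let $\kappa=2^\nu$ be large and $n=\kappa^{C_0}$. Let positions $1,\dots,n$ of an otherwise blank tape hold input symbols. Suppose that their first components read $10\cdots0$, their second components begin with $1^\nu0K$, and their third components begin with $x$ (lowest bit first), where $K,x\in\{0,1\}^\kappa$. Then within $n-1$ steps position 1 becomes $\langle f_K(x)\rangle$. From then on this symbol persists and spreads in both directions at unit speed.
\end{quote}

\head{States and transitions}

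The inner CA is one-way: $s_u^{t+1}=\delta(s_{u-1}^t,s_u^t)$. Its state set $Q$ is the product of the ranges in Table~\ref{tab}. Thus $|Q|=BQ_0$, where $Q_0$ depends only on $f$. The constant $B$ is chosen in Section 3.2.

\begin{table}[ht]
\begin{center}
\caption{Components of an inner cell}\label{tab}
\vspace{1mm}
\begin{tabular}{l|l}\hline\hline
Component & Range\\\hline\hline
label $\ell$, pulse $e$ & $\{\bot,0,1\}$\\\hline
digit $v$ & $\{0,\dots,B-1\}$\\\hline
flag $\eta$, rail bit $c$, comparison bits $g,\bar g$ & $\{0,1\}$\\\hline
latch $\lambda$, request $r$, counter bit $\zeta$, output $o$ & $\{0,1\}$\\\hline
tape symbol $\gamma$ & $\Gamma$\\\hline
message $\mu$ & $\load(\{0,1\}^2)\cup\step(\Gamma^2)$\\\hline
\end{tabular}
\end{center}
\end{table}

Labels never change. A \emph{station of level} $j\ge1$ is a maximal run of $j$ cells with $\ell\ne\bot$. The cell just to its right is its \emph{port}, and its first label is its \emph{secret bit}.

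Below, a prime denotes a new value, and the subscript $-$ denotes the old value in the left neighbor. Unless stated otherwise, $\eta'=o'=0$, $e'=\bot$, $\mu'=\mu_-$, and $v,\lambda,r,\zeta,\gamma$ are unchanged.

\begin{enumerate}
\item In every cell, $c'=c_-$ and $\bar g'=g$. If $\ell=\bot$ then $g'=1\oplus c_-$, and otherwise $g'=c_-\bar g_-$.
\item In the first cell of a station, $\eta'=1$ and the input is $\iota=\ell$. In its other cells, $\eta'=\eta_-\ell$ and $\iota=e_-$. If $\iota\ne\bot$, then $v'=(v+1)\bmod B$, and if moreover $v'=0$, then $e'=\iota$.
\item A port has a \emph{meeting} if $g_-=1$, and is \emph{terminal} if $\eta_-=1$.

At a meeting, a terminal port sets $\mu'=\load(1,1)$ if $r=1$, and $\mu'=\step(\sqcup,\sqcup)$ otherwise. It sets $r'=0$. If $\mu_-=\step(\gamma_1,\gamma_2)$, it also sets $\gamma'=\gamma_2$.

At a meeting, a nonterminal port acts as follows:
\begin{align*}
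\mu_-=\load(y_1,y_2):&\quad \zeta'=\zeta\oplus y_2,\quad\gamma'=(y_1,\lambda,\zeta'),\quad\mu'=\load(0,y_2\zeta);\\
\mu_-=\step(\gamma_1,\gamma_2):&\quad\gamma'=\Phi(\gamma_1,\gamma_2,\gamma),\quad\mu'=\step(\gamma_2,\gamma).
\end{align*}
\item A port \emph{ticks} if $e_-\ne\bot$. It then sets $\lambda'=e_-$ and $r'=1$, which overrides $r'=0$ above. If it is also terminal and $\gamma=\langle1\rangle$, it sets $o'=1$.
\end{enumerate}

A meeting or tick at time $t$ takes effect at time $t+1$. The \emph{blank state} $\Box$ has $\ell=e=\bot$, $g=\bar g=1$, $\gamma=\sqcup$, $\mu=\step(\sqcup,\sqcup)$, and all other components 0. Note that $\delta(\Box,\Box)=\Box$.

The pair $(c,\mu)$ moves to the right at unit speed, and we call it a \emph{carrier}. The \emph{level} of the carrier in cell $u$ is the number of consecutive ones at the start of $c_u,c_{u+1},\dots$. It does not change as the carrier moves.

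\subsection{Two-state rule}

Put $q=L(L-1)-1$, $b=L^2+L+1$ and $B=\lfloor2^q/Q_0\rfloor$. Fix $L$ so large that
\begin{equation}
B\ge2^{2L+9}.
\label{eq:B}
\end{equation}
Then $2^{q-1}\le|Q|\le2^q$, and we give each state a distinct $q$-bit name.

Edge $i$ joins cells $i$ and $i+1$ and has the value $S_i\oplus S_{i+1}$. There is a \emph{block} with state $s$ at position $a$ if the edges $a,\dots,a+b-1$ read
\begin{equation}
0^L\,1\,W_1\,1\,W_2\,1\cdots W_L\,1.
\label{eq:word}
\end{equation}
Here each $W_i$ has $L-1$ bits, and $W_1\cdots W_L$ is one arbitrary bit followed by the name of $s$. The arbitrary bit has offset $\omega=L+1$, and we call it the \emph{free edge}.

Two blocks never share an edge. Indeed, the offsets $L,2L,\dots,b-1$ hold ones, so $0^L$ cannot begin at any of the offsets $1,\dots,b-1$. The ring is thus partitioned into block \emph{interiors} $[a+1,a+b-1]$ and \emph{gaps} $[a^-+b,a]$, where $a^-$ and $a$ are the positions of consecutive blocks. Let $s^-$ and $s$ be their states. The rule $F$ is as follows.

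\begin{enumerate}
\item[(R1)] If $a<a^-+2b$ (a \emph{short} gap), all cells of the gap become $S_{a^-}\oplus o(s^-)$. The block at $a$ gets the state $\delta(s^-,s)$.
\item[(R2)] Otherwise (a \emph{long} gap), cell $a^-+b$ becomes $S_{a^-}\oplus o(s^-)$, and each cell $i\in[a^-+2b,a]$ becomes $S_{i-b}$. A new block with state $\delta(s^-,\Box)$ is placed at $a^-+b$. The block at $a$ gets the state $\delta(\Box,s)$.
\item[(R3)] Both end cells of every old or new block now have their new values. Its interior is filled so as to spell its new state. Because of the free edge, this can be done in exactly one way.
\end{enumerate}

A configuration without blocks is rotated by $b$ cells to the right. For each cell, both the applicable case and the new value are determined by the cells within distance $3b$. So $F$ has the form (\ref{eq:ca}) with $\rho=3b$.

\subsection{Implementation results}

We first describe a station, for an arbitrary initial configuration of the inner CA.

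\begin{lemma}\label{lem:station}
Consider a station of level $j$, and put $P=B^j$.
\begin{enumerate}
\item[(a)] From time $j$ on, its port is terminal if and only if all labels after the first are 1. In this case we call the station terminal.
\item[(b)] From time $j$ on, the port ticks exactly at the times $j+\varphi+iP$, $i\ge0$, and latches the secret bit. Earlier ticks do not involve the secret bit. The phase $\varphi\in\{0,\dots,P-1\}$ depends only on the initial digits and pulses of the station. For fixed pulses, it is a bijective function of the digits.
\item[(c)] From time $2j+1$ on, the port meets exactly the arriving carriers of level $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Number the cells of the station $1,\dots,j$.

(a) From time $i$ on, the flag of cell $i$ is the product of labels $2,\dots,i$.

(b) Pulses are the carries of a counter in base $B$. Those present at time 0 run ahead of all others and are gone by time $j$. They bring the counter to
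\[
V=\Bigl(\sum_{i\le j}v_i^0B^{i-1}+\sum_{i<j,\ e_i^0\ne\bot}B^i\Bigr)\bmod P.
\]
The input of cell 1 at time $\sigma\ge0$ is the secret bit, and adds one to the counter. It becomes the pulse of cell $j$ at time $\sigma+j$ exactly when $V+\sigma+1\equiv0\pmod P$. So $\varphi=P-1-V$.

(c) Let $A_u$ be the number of consecutive labels different from $\bot$ at the start of $\ell_u,\ell_{u-1},\dots$. Let $\Lambda_u^t$ be the level of the carrier in cell $u$. We claim that, for $t\ge2A_u+1$, we have $g_u^t=1$ if and only if $A_u=\Lambda_u^t$. If $A_u=0$, this follows from $g_u^t=1\oplus c_u^t$. If $A_u>0$, then $g_u^t=c_u^tg_{u-1}^{t-2}$. Also, $A_u=\Lambda_u^t$ holds exactly when $c_u^t=1$ and $A_{u-1}=\Lambda_{u+1}^t$. Since $\Lambda_{u+1}^t=\Lambda_{u-1}^{t-2}$, the claim follows by induction on $A_u$. Apply it to the last cell of the station.
\end{proof}

Next we show that $F$ simulates the inner CA. Suppose that $S^0$ contains a block. The only blocks which ever appear are those placed by (R2). Any other would lie in a long gap of the new configuration. The edges of such a gap are a translate of edges of an old gap, which contained no block.

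Consider an initial gap $[\alpha,\alpha']$ and put $R=\lfloor(\alpha'-\alpha)/b\rfloor$. For $1\le i\le R$, a block is \emph{born} at position $\alpha+(i-1)b$ at time $i$. Initial blocks have birth time 0. By (R2),
\begin{equation}
S_i^t=S^0_{i-tb}\qquad(0\le t\le R,\quad\alpha+tb\le i\le\alpha').
\label{eq:gap}
\end{equation}

Number all present and future blocks cyclically by $u\in\mathbb Z_M$. Their positions satisfy $b\le a_u-a_{u-1}<2b$. Let $s_u^0$ be the state of block $u$ if it is initial, and $\Box$ otherwise. Let $s_u^t$ be the evolution under $\delta$ on $\mathbb Z_M$.

We define the \emph{mask} $m_u^t$ as follows. For each initial gap, if $u$ is the block at $\alpha'$, put $m^0_{u-i}=S^0_{\alpha'-ib}$ for $0\le i\le R$. Put $m_u^{t+1}=m_{u-1}^t\oplus o_{u-1}^t$, so that
\begin{equation}
m_u^t=m^0_{u-t}\oplus\bigoplus_{i=1}^to_{u-i}^{t-i}.
\label{eq:mask}
\end{equation}

\begin{lemma}\label{lem:sim}
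If block $u$ exists at time $t$, its state is $s_u^t$, and $S^t_{a_u}=m_u^t$. If block $u-1$ exists at time $t-1$, then block $u$ exists at time $t$, and all cells of $[a_{u-1}+b,a_u]$ equal $m_u^t$ at that time.
\end{lemma}

\begin{proof}
Since $\delta(\Box,\Box)=\Box$, we have $s_u^t=\Box$, and hence $o_u^t=0$, before block $u$ is born. Therefore (R1) and (R2) apply $\delta$ to the correct arguments.

For the cell values we use induction on $t$. If block $u-1$ exists at time $t-1$, both (R1) and (R2) give the stated cells the value $S^{t-1}_{a_{u-1}}\oplus o_{u-1}^{t-1}=m_u^t$. The only other case in which block $u$ exists is that it is initial and $t\le R$, with $R$ taken from the gap on its left. Then $S^t_{a_u}=m^0_{u-t}$ by (\ref{eq:gap}). All the outputs in (\ref{eq:mask}) belong to unborn blocks and vanish.
\end{proof}

We can now compute what a tap $p$ sees. Define $u=u(p)$ by $a_{u-1}+\omega<p\le a_u+\omega$. Let $t_p$ be the birth time of block $u-1$. Let $[\alpha,\alpha']$ be the initial gap containing $a_{u-1}+b=\alpha+t_pb$, and put $p^*=\min(p,\alpha')$. An interior cell differs from the end cell on its own side of the free edge by a function of the state of the block. So (\ref{eq:gap}) and Lemma~\ref{lem:sim} give
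\begin{equation}
S_p^t=\psi_{p,t}(s_{u-1}^t,s_u^t)\oplus
\begin{cases}
S^0_{\max(p^*-tb,\,\alpha)}&(t\le t_p),\\
m_u^t&(t>t_p),
\end{cases}
\label{eq:tap}
\end{equation}
where the functions $\psi_{p,t}$ depend only on the positions of the initial blocks.

By (\ref{eq:mask}) and (\ref{eq:tap}), each keystream bit is the XOR of a function of the initial blocks and the value of one initial gap cell. We call this cell its \emph{pad}. Gap cells are not independent, since a gap is conditioned to contain no block. However, because of the free edge, sufficiently separated gap cells are exactly independent.

\begin{lemma}\label{lem:pad}
Condition on the set $\Sigma\ne\emptyset$ of initial blocks, with their positions and states. Let $I$ be a set of gap cells. Suppose that any two cells $i<i'$ of $I$ in the same gap $[\alpha,\alpha']$ satisfy either $i'-i\ge b$, or $i=\alpha$ and $i'>\alpha+\omega$. Then the bits $S_i^0$, $i\in I$, are independent and uniform.
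\end{lemma}

\begin{proof}
For a family $\Sigma'$ of edge-disjoint blocks, let $E(\Sigma')$ be the event that all of them are present. By inclusion and exclusion, the indicator of our condition is
\[
\sum_{\Sigma'\supseteq\Sigma}(-1)^{|\Sigma'\setminus\Sigma|}\,1_{E(\Sigma')}.
\]
It therefore suffices to prove uniformity conditional on each $E(\Sigma')$.

Cut the ring at the free edges of $\Sigma'$ and at all edges outside its blocks. Complementing any one of the resulting arcs preserves $E(\Sigma')$. So it suffices to show that the cells of $I$ lie in different arcs.

Every path from one gap to the next crosses a free edge of $\Sigma$. Within a gap, any $b$ consecutive edges contain a cut: if all are covered, the covering blocks abut, and their free edges are exactly $b$ apart. Finally, either edge $\alpha$ is uncovered, or a block of $\Sigma'$ starts at $\alpha$ and edge $\alpha+\omega$ is free.
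\end{proof}

\section{Security Discussion}

Early keystream bits will be protected by their pads. For every later bit, we find a fresh value of $f$ which was added to the mask after the mask passed the preceding tap.

\subsection{Regular keys}

Let $d$ be large, and let $j$ be the largest integer with $B^{7j}\le d$. The following parameters occur only in the analysis:
\begin{gather*}
P=B^j,\quad D=2^{(2L+7)j},\quad\nu=\lfloor(j-2)/C_0\rfloor,\quad\kappa=2^\nu,\quad n=\kappa^{C_0},\\
w=(n+2)D,\quad H=P^5,\quad T_0=(H+3)(P+1).
\end{gather*}
For large $d$ we have $d^\varepsilon\le\kappa\le d$ with $\varepsilon=1/(8C_0\log_2B)$. Using (\ref{eq:B}), we also have
\begin{equation}
n\le2^{j-2},\qquad3D\le w,\qquad4nw\le P,\qquad2b(T_0+3)\le d.
\label{eq:par}
\end{equation}

Call $S^0$ \emph{dense} if it has a block, and any $D$ consecutive inner cells contain both a station of level $j$ with its port and a carrier of level $j$. This property persists in time. It is determined by the \emph{skeleton} of $S^0$, by which we mean the block positions, the rail bits and the set of labels equal to $\bot$. If $S^0$ is dense, all station levels and all birth times are less than $D$.

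Let $S^0$ be dense. For a tap $p$ and $1\le h\le H$, \emph{slot} $h$ consists of the inner cells
\[
u(p)-h(P+1)-\Delta,\qquad0\le\Delta<w.
\]
For consecutive taps, the values of $u$ differ by more than $d/(2b)-1\ge T_0+2$. (For one tap, $M$ satisfies this bound.) Hence all slots are disjoint. The slots of $p$ lie strictly between $u(p')$ and $u(p)-1$, where $p'$ is the preceding tap.

Let $X_0,\dots,X_{n+1}$ be the leftmost $n+2$ stations of level $j$ which lie in a slot together with their ports. We use the same names for the ports. From now on, $\Delta$ denotes the offset of the port $X_{n+1}$. The slot is \emph{good} if the following conditions hold.
\begin{enumerate}
\item[(G1)] $X_0$ and $X_{n+1}$ are terminal, and $X_1,\dots,X_n$ are not.
\item[(G2)] The secret bits of $X_1,\dots,X_{\nu+1}$ read $1^\nu0$.
\item[(G3)] The phase of $X_0$ is $P-1$, that of $X_{n+1}$ is $P-1-\Delta$, and those of $X_1,\dots,X_n$ are at least $2w$.
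\end{enumerate}
The \emph{subkey} $K$ of a good slot consists of the secret bits of $X_{\nu+2},\dots,X_{\nu+1+\kappa}$. Call $S^0$ \emph{regular} if it is dense and every tap has a good slot $h$ in every residue class modulo $P$. Regularity depends only on the initial blocks.

\begin{lemma}\label{lem:reg}
The key $S^0$ is regular with probability at least $1-2Ne^{-\kappa}$. Given regularity, the block positions, the gap cells and all other state components, the subkeys are independent and uniform.
\end{lemma}

\begin{proof}
The edges of a proper arc are independent and uniform. Any given $b$ consecutive edges form a block with probability $2|Q|/2^b\ge2^{-2L-2}$. If we also prescribe its rail bit and whether its label is $\bot$, the probability is still at least $\theta=2^{-2L-5}$.

Thus $(j+2)b$ given consecutive edges form the following pattern with probability at least $\theta^{j+2}$: there are $j+2$ abutting blocks, their rail bits read $01^j0$, and exactly the first and last labels are $\bot$. If each arc of $Db$ edges contains this pattern, then $S^0$ is dense. Since $D=(4/\theta)^j$, density fails with probability at most
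\[
N(1-\theta^{j+2})^{\lfloor D/(j+2)\rfloor}\le Ne^{-2^j}\le Ne^{-\kappa}
\]
for large $j$.

The state of a block can be replaced by any other state by changing only its interior. This is a bijection, and it neither creates nor destroys other blocks. So, given the block positions and gap cells, the states are independent and uniform on $Q$. Goodness and regularity do not involve the subkeys, which proves the second claim.

Now condition on a dense skeleton. The slots are good independently of each other. By Lemma~\ref{lem:station} and (\ref{eq:par}), each is good with probability
\[
2^{-2(j-1)}(1-2^{1-j})^n\cdot2^{-\nu-1}\cdot P^{-2}(1-2w/P)^n\ \ge\ 8^{-j}P^{-2}\ \ge\ P^{-3}.
\]
Each pair of a tap and a residue class has $P^4$ slots, and there are at most $PN/d\le N$ such pairs. The probability that some pair has no good slot is at most $Ne^{-P}\le Ne^{-\kappa}$.
\end{proof}

\subsection{Operation of a good slot}

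The initial memories and messages of a good slot are arbitrary. Condition (G3) keeps the subkey inside its stations until they can no longer cause a leak.

\begin{lemma}\label{lem:unit}
Let $S^0$ be regular. For each good slot there is a number $x$, independent of all subkeys, such that the output of the port $X_{n+1}$ at time $j-\Delta+(i+1)P$ is $f_K(x+i)$ for every $i\ge1$. No other output of any cell depends on the subkeys. Neither does any inner state outside the good slots.
\end{lemma}

\begin{proof}
By density and Lemma~\ref{lem:station}(c), from time $2D$ on all meetings on the ring are between equal levels. From then on, each port of level $j$ has a meeting in any $D$ consecutive steps. A carrier of level $j$ meets $X_0,\dots,X_{n+1}$ in order, in fewer than $w$ steps, and meets no other port in between. Carriers do not overtake each other, so we may regard them as sweeping over these ports one after another.

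\emph{Start-up.} From time $j$ on, $X_0$ ticks exactly at the times $\sigma_i=j-1+iP$, $i\ge1$. It has a meeting during $[2D,3D)$, which clears its request. So it sends only $\step$ messages during $[3D,\sigma_1]$. Nonterminal ports preserve the kind of a message.

By (G3), the ports $X_1,\dots,X_n$ first receive their secret bits through ticks during $[2w,\sigma_1]$. A carrier which meets one of them at time $2w$ or later met $X_0$ after time $w\ge3D$. Only $\load$ messages read a latch. Hence the first message to read any of these secret bits is the $\load$ requested at time $\sigma_1$, and it finds all of them in place.

\emph{Secrecy.} The digits, flags, rail bits, comparison bits, requests and counter bits do not depend on any secret bit. The same is true of the presence of pulses, the kinds of messages and the arguments of $\load$ messages. This is immediate from the transitions.

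A subkey bit can thus pass only through pulses to its own latch, and from there into tape symbols and the arguments of $\step$ messages. By the start-up analysis, the latter happens only after time $\sigma_1$. The affected messages belong to carriers of level $j$ between $X_1$ and $X_{n+1}$. The terminal port $X_{n+1}$ overwrites them with messages which depend only on its request, and nonterminal ports output 0. So the subkey affects no state outside the slot, and no output except those caused by ticks of $X_{n+1}$ after time $\sigma_1$.

\emph{Computation.} Let $x$ be the number which the first of these $\load$ messages finds in the counter bits of $X_1,\dots,X_\kappa$. The $\load$ requested at time $\sigma_i$ advances this counter to $x+i$. It writes the input of ($*$) for $K$ and $x+i$ on $X_1,\dots,X_n$.

Each subsequent $\step$ sweep replaces the symbol $\gamma_l$ of $X_l$ by $\Phi(\gamma_{l-2},\gamma_{l-1},\gamma_l)$, where $\gamma_{-1}=\gamma_0=\sqcup$. By induction, after $k$ sweeps $X_l$ holds position $l-k$ of the tape at step $k$. The boundary values are correct because positions $\le-k$ are still blank at that step. By ($*$), $X_n$ holds $\langle f_K(x+i)\rangle$ for all $k\ge n$. Sweep $n+1$ and all later sweeps before the next $\load$ copy this symbol to $X_{n+1}$.

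The $\load$ and the next $n+1$ carriers meet $X_0$ by time $\sigma_i+(n+2)D=\sigma_i+w$. So $X_{n+1}$ holds the answer throughout $[\sigma_i+2w,\sigma_{i+1}]$. Its ticks after time $\sigma_1$ occur at the times $\sigma_{i+1}-\Delta$, $i\ge1$. These lie in the stated intervals, as $\Delta<w$ and $P\ge3w$. The output appears one step later.
\end{proof}

\subsection{Proofs of the theorems}

Call the outputs $f_K(x+i)$ of Lemma~\ref{lem:unit} \emph{fresh values}. Call a keystream bit $S_p^t$ \emph{early} if $t\le T_0$, and \emph{late} otherwise. We expand each keystream bit by (\ref{eq:mask}) and (\ref{eq:tap}). The cells $u(p)-1$ and $u(p)$ lie outside all slots, and pads are gap cells. So, for a regular key, the fresh values are the only terms which depend on subkeys.

\begin{lemma}\label{lem:tri}
Condition on the initial blocks of a regular key.
\begin{enumerate}
\item[(a)] The pads of the early bits have independent uniform values.
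\item[(b)] The expansion of each late bit $S_p^t$ contains, exactly once, a fresh value which occurs in no other keystream bit of time at most $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The early pads of $p$ lie in $[p-2b(T_0+1),\,p+b]$. By (\ref{eq:par}), these arcs are more than $b$ apart and do not wrap around the ring.

Consider one tap, with the notation of (\ref{eq:tap}). For $t<t_p$ the pad is $p^*-tb$. It exceeds $\alpha+\omega$, because $p^*>a_{u-1}+\omega=\alpha+(t_p-1)b+\omega$. For $t=t_p$ the pad is $p^*-t_pb$ or $\alpha$. For $t>t_p$ it is the cell which defines $m^0_{u-t}$. These last cells are distinct, lie in gaps to the left of $\alpha$, and are at least $b$ apart within each gap. So Lemma~\ref{lem:pad} applies.

(b) Since $t>T_0>D>t_p$, the second case of (\ref{eq:tap}) holds. The port $X_{n+1}$ of a good slot $h$ is at distance $h(P+1)+\Delta$ from $u(p)$. By (\ref{eq:mask}) and Lemma~\ref{lem:unit}, its $i$-th fresh value first reaches $u(p)$ at time
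\[
j+h+(h+i+1)P.
\]
Choose a good slot with $h\equiv t-j\pmod P$. As $t>T_0\ge j+H+(H+2)P$, this time equals $t$ for some $i\ge1$. The tap $p$ is the first tap to the right of the slot. So this value reaches any other tap, or returns to $p$, only after time $t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Condition on regularity. By Lemma~\ref{lem:reg}, this changes the advantage by at most $2Ne^{-\kappa}$. Define the \emph{ideal keystream} by replacing the fresh values in the expansions with independent uniform bits.

The ideal keystream is uniform. Indeed, given the initial blocks and the replacement bits, each early bit is its pad plus a constant. So the early bits are jointly uniform by Lemma~\ref{lem:tri}(a). List the late bits in order of time. By Lemma~\ref{lem:tri}(b), each is uniform given all the preceding bits.

To compare the two keystreams, fix everything except the subkeys, which remain independent and uniform. There are at most $N$ good slots. We replace their fresh values one slot at a time. In one such step, fix the contributions of all other slots by averaging. The keystream is then a fixed affine function of $f_K(x+1),\dots,f_K(x+T)$. The arguments are distinct because $T\le2^\kappa$. An oracle circuit of size $O(NT^2)$ computes this affine function, and with a random oracle it produces the distribution after the replacement. So each step changes the acceptance probability by at most $\Adv_f(\kappa,\tau+CNT^2)$. Summing gives (\ref{eq:main}).
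\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bias}]
We use the powering construction of Alon, Goldreich, H\aa stad and Peralta~\cite{aghp}. For $\kappa$ divisible by 4, write $K=(K_1,K_2)\in\mathrm{GF}(2^{\kappa/2})^2$. Let $f_K(x)$ be the inner product modulo 2 of $K_1^{\,x\bmod2^{\kappa/4}}$ and $K_2$. The field can be constructed in polynomial time~\cite{shoup}. Take the rule for this family, and condition on regularity.

If all bits in the XOR are early, it is unbiased by Lemma~\ref{lem:tri}(a). Otherwise apply Lemma~\ref{lem:tri}(b) to a bit of the latest time. We obtain a fresh value which does not cancel. Fix everything except the subkey of its slot. The numbers $x+1,\dots,x+T$ are distinct modulo $2^{\kappa/4}$. So the XOR is a constant plus the inner product of $G(K_1)$ and $K_2$, where $G$ is a nonzero polynomial of degree less than $2^{\kappa/4}$. This is unbiased unless $G(K_1)=0$, which has probability at most $2^{-\kappa/4}$.
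\end{proof}

\section{Summary}

We have shown that Wolfram's stream cipher, and its version with many taps, can be made secure by changing only the local rule. The assumption, that one-way functions exist, is also necessary. Under subexponential hardness, the largest secure speed of a ring of $N$ cells lies between $N/(\log N)^{O(1)}$ and $N/\log N$ bits per clock. The two 40-bit generators of~\cite{ku} are not secure in this sense, despite their NIST test results.

The construction is asymptotic. Its radius and the constants $C$ and $1/\varepsilon$ are very large, so it gives no guarantee at $N=1000$ and is not a practical hardware design. It remains open whether a rule of small radius can be proved secure, and whether every spacing which grows faster than $\log N$ can be attained.

\end{document}
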